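\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\glob}{\operatorname{glob}}

\title{A gap principle for random Thue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dietmann and Marmon deduced from the $abc$-conjecture that, for each
$k\ge3$, almost no everywhere locally soluble equation $ax^k+by^k=1$ has an
integer solution. We give a short proof, the same for all degrees, in which
two polynomial identities take the place of the determinant method. We also
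prove their companion theorem on the equations $ax^k+by^k+cz^k=0$ with
$k\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial equation with integer coefficients violates the \emph{Hasse
principle} if it can be solved in $\RR$ and in every ring $\ZZ_\ell$ of
$\ell$-adic integers, but not in $\ZZ$. When the equation is homogeneous, as
in Selmer's example $3x^3+4y^3+5z^3=0$ (see \cite{Selmer}), the zero solution
is disregarded. For Thue equations such violations are expected to be the
rule. Akhtari and Bhargava \cite{AB} showed that they occur for a positive
proportion of the binary forms of any given degree at least three; see Faye
\cite{Faye} for another proof and for recent progress.

This note concerns diagonal forms, for which Dietmann and Marmon \cite{DM}
confirmed the expectation subject to the \emph{$abc$-conjecture}. This asserts
that, for every $\eps>0$, non-zero coprime integers with $u+v+w=0$ satisfy
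\begin{equation}
\label{abc}
  \max\{|u|,|v|,|w|\}\ll_\eps\Big(\prod_{p\mid uvw}p\Big)^{1+\eps}.
\end{equation}
Among the pairs $(a,b)\in\ZZ^2$ with $0<|a|,|b|\le H$, let $N_{k,\loc}(H)$
count those for which
\[
  ax^k+by^k=1
\]
is soluble in $\RR$ and in every $\ZZ_\ell$, and let $N_{k,\glob}(H)$ count
those for which it is soluble in $\ZZ$. The main result of \cite{DM} is the
following.

\begin{thm}[Dietmann--Marmon]
\label{thue}
If the $abc$-conjecture holds, then for every $k\ge3$ we have
\[
  \lim_{H\to\infty}\frac{N_{k,\glob}(H)}{N_{k,\loc}(H)}=0.
\]
\end{thm}

The difficulty lies in the case $k=3$. There the $abc$-conjecture leaves
$H^{2+\eps}$ candidates for $(x,y)$, so a direct count just fails to give
anything. In \cite{DM} the necessary saving is drawn from the main estimate of
\cite{DMtwins}. That estimate, like the related one of Reuss \cite{Reuss},
rests on Heath-Brown's approximate determinant method \cite{HB}. It requires
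auxiliary polynomials of large degree, lattice reduction and a bound for the
number of points on bihomogeneous curves, and its application requires an
optimisation over the sizes of the variables.

Our purpose is to replace all of this by Proposition \ref{gap}, an elementary
gap principle which holds for every $k\ge3$. Any two nearby solutions satisfy
an explicit bilinear relation, and no three distinct solutions can satisfy it
in pairs. Theorem \ref{thue} is the combination of the resulting upper bound,
Lemma \ref{Nglob} in section \ref{sec:thue}, with the lower bound of Lemma
\ref{Nloc} in section \ref{sec:local}.

The use of a Pad\'e approximant to produce an integer of absolute value less
than one, followed by a comparison of three solutions, comes from the work of
Roth \cite{Roth} and of Halberstam and Roth \cite{HR} on gaps between
power-free numbers (see the survey \cite{FGT}). As in \cite{DMtwins} and
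\cite{Reuss}, we regard $(x/y,b/a)$ as a rational point near a curve and cut
the range of $x/y$ into short intervals. For earlier work on such points see
Huxley \cite{Huxley}.

For completeness we treat Fermat equations as well. Among the triples
$(a,b,c)\in\ZZ^3$ with $0<|a|,|b|,|c|\le H$, let $M_{k,\loc}(H)$ count those
for which
\[
  ax^k+by^k+cz^k=0
\]
has non-zero solutions over $\RR$ and over every $\ZZ_\ell$, and let
$M_{k,\glob}(H)$ count those for which it has a non-zero solution over $\ZZ$.

\begin{thm}[Dietmann--Marmon]
\label{fermat}
If the $abc$-conjecture holds, then for every $k\ge6$ we have
\[
  \lim_{H\to\infty}\frac{M_{k,\glob}(H)}{M_{k,\loc}(H)}=0.
\]
\end{thm}

This is the combination of Lemma \ref{Mloc} in section \ref{sec:local} with
Lemma \ref{Mglob} in section \ref{sec:fermat}. Those two sections are
shortened versions of arguments from \cite{DM}; the new argument is in section
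\ref{sec:thue}. Apart from \eqref{abc}, we rely only on Hensel's lemma,
quadratic reciprocity, the size of Gauss sums and the prime number theorem in
one fixed progression. Throughout, $k\ge3$ is fixed, $H$ is large, and implied
constants may depend on $k$ and $\eps$.

\section{Local solubility}
\label{sec:local}

We need Hensel's lemma in the following form: a unit of $\ZZ_\ell$ which is a
$k$-th power modulo $\ell k^2\ZZ_\ell$ is a $k$-th power in $\ZZ_\ell$. Large
primes not dividing the coefficients are dealt with by a classical argument.

\begin{lemma}
\label{good}
Let $a,b,c\in\ZZ$, and let $\ell>k^6$ be a prime not dividing $abc$. Then
$ax^k+by^k+c=0$ is soluble in $\ZZ_\ell$.
\end{lemma}

\begin{proof}
Put $G(t)=\sum_{x\bmod\ell}e^{2\pi itx^k/\ell}$. For $\ell\nmid t$ this is a
sum of at most $k-1$ Gauss sums, so $|G(t)|\le(k-1)\ell^{1/2}$ (see
\cite[Lemma 4.3]{Vaughan}). The number of solutions of
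$ax^k+by^k+cz^k\equiv0\pmod\ell$ is therefore
\[
  \frac1\ell\sum_{t\bmod\ell}G(at)G(bt)G(ct)
  \ge\ell^2-(k-1)^3\ell^{3/2}>k\ell.
\]
At most $k\ell$ of them have $z\equiv0$, so after scaling there is one with
$z=1$. One of $x,y$ is then a unit, and Hensel's lemma applies in that
variable.
\end{proof}

Let $\cP$ be the set of primes $p\le H$ with $p\equiv-1$ modulo
$k^2\cdot(k^6)!$. By the prime number theorem for this progression,
\[
  R:=\#\cP\gg H/\log H.
\]
Hensel's lemma shows that
\begin{equation}
\label{small}
  -p\in(\ZZ_\ell^\times)^k\qquad(p\in\cP,\ \ell\le k^6).
\end{equation}
For distinct $p,q\in\cP$, write $p\to q$ if $p$ is a square modulo $q$. Both
primes are $3$ modulo $4$, so quadratic reciprocity gives
$(p/q)=-(q/p)=(-q/p)$. In particular, exactly one of $p\to q$ and $q\to p$
holds. Each $p\in\cP$ has $p\nmid k$ and $\gcd(k,p-1)\mid2$, so every square
modulo $p$ is a $k$-th power modulo $p$. Hence, by Hensel's lemma again,
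\begin{equation}
\label{arrow}
  p\to q\quad\Longrightarrow\quad
  p\in(\ZZ_q^\times)^k\ \text{ and }\ -q\in(\ZZ_p^\times)^k.
\end{equation}

\begin{lemma}
\label{Nloc}
The bound $N_{k,\loc}(H)\gg(H/\log H)^2$ holds.
\end{lemma}

\begin{proof}
For each of the $\binom R2$ pairs $p\to q$, consider $px^k-qy^k=1$. By
\eqref{small} and \eqref{arrow}, this has a solution with $y=0$ in $\RR$ and
in $\ZZ_q$, and a solution with $x=0$ in $\ZZ_p$ and in $\ZZ_\ell$ for
$\ell\le k^6$. Lemma \ref{good} covers the other primes.
\end{proof}

\begin{lemma}
\label{Mloc}
The bound $M_{k,\loc}(H)\gg(H/\log H)^3$ holds.
\end{lemma}

\begin{proof}
Suppose that $p\to q$, $p\to r$ and $q\to r$. The equation $px^k-qy^k+rz^k=0$
has a non-zero real solution, and it has a non-zero solution in $\ZZ_\ell$ as
soon as one of $p/q$, $-p/r$, $q/r$ lies in $(\ZZ_\ell^\times)^k$. By
\eqref{small} and \eqref{arrow}, the first does so for $\ell=r$, the second
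for $\ell=q$, and the third for $\ell=p$ and for $\ell\le k^6$. Lemma
\ref{good} covers the other primes.

Let $d(p)$ be the number of $q\in\cP$ with $p\to q$. The number of triples as
above is $\sum_{p\in\cP}\binom{d(p)}2$. Since $d(p)$ has mean $(R-1)/2$, this
is $\gg R^3$ by convexity.
\end{proof}

An asymptotic formula for $M_{k,\loc}(H)$ is now known, by work of Koymans,
Paterson, Santens and Shute \cite{KPSS}, but we have no need of it.

\section{The number of soluble Thue equations}
\label{sec:thue}

In view of Lemma \ref{Nloc}, the next estimate implies Theorem \ref{thue}.

\begin{lemma}
\label{Nglob}
If the $abc$-conjecture holds, then for every $k\ge3$ we have
\[
  N_{k,\glob}(H)\ll H^{5/3}\log H.
\]
\end{lemma}

Let $\cS$ be the set of quadruples $(a,b,x,y)$ of positive integers with
\[
  ax^k-by^k=1,\qquad a,b\le H.
\]
For $W\ge1$, let $\cS(W)$ consist of those with $W\le xy<2W$. To each
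quadruple we attach the numbers
\[
  s=\frac xy,\qquad t=\frac ba,\qquad n=ax^k.
\]
Both fractions are in lowest terms, so $s$ and $t$ determine the quadruple.
The following gap principle is unconditional.

\begin{prop}
\label{gap}
Let $I$ and $J$ be real intervals of respective lengths
\[
  \delta=\frac1{k(H^2W)^{1/3}}\qquad\text{and}\qquad\frac{W^{k-1}}{2(k+1)}.
\]
Then at most two elements of $\cS(W)$ have $(\log s,n)\in I\times J$.
\end{prop}

\begin{proof}
Put
\[
  L(u,v)=(k+1)u-(k-1)v,\qquad f(\rho)=\rho^kL(1,\rho)-L(\rho,1).
\]
The quotient $L(\rho,1)/L(1,\rho)$ is the Pad\'e approximant of type $[1/1]$
to $\rho^k$ at $\rho=1$. Indeed $f(1)=f'(1)=0$ and
$f''(\rho)=k(k^2-1)\rho^{k-2}(1-\rho)$, and integrating twice gives
\begin{equation}
\label{pade}
  0\le f(\rho)\le\tfrac16k^3(1-\rho)^3\qquad(0\le\rho\le1).
\end{equation}

Take two of the quadruples in question, $(a,b,x,y)$ and $(a',b',x',y')$,
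ordered so that $s'\le s$. Write $u=xy'$, $v=x'y$ and $\rho=v/u=s'/s$. Then
\[
  0\le1-\rho\le\log(s/s')\le\delta\le\tfrac13.
\]
Since $\rho u^2=xy\cdot x'y'$ lies in $[W^2,4W^2)$, it follows that
$W\le u<3W$. Now consider the integer
\[
  h=ab'L(u,v)-a'bL(v,u).
\]
We have $ab'u^k-a'bv^k=n(n'-1)-n'(n-1)=n'-n$, that is,
$ab'=a'b\rho^k+(n'-n)u^{-k}$. Substituting this gives our first identity,
\[
  h=a'b\,u\,f(\rho)+\frac{n'-n}{u^{k-1}}\,L(1,\rho).
\]
By \eqref{pade} and $0<L(1,\rho)\le k+1$, we obtain
\[
  |h|<H^2\cdot3W\cdot\frac{k^3\delta^3}6+\frac12=1.
\]
Thus $h=0$. On division by $aa'yy'$ this reads
\begin{equation}
\label{relation}
  t'L(s,s')=tL(s',s),
\end{equation}
a relation which is symmetric in the two quadruples.

Now take three of the quadruples, with associated numbers $s_i,t_i$. Our second
identity is
\begin{multline}
\label{cycle}
  L(s_1,s_2)L(s_2,s_3)L(s_3,s_1)-L(s_2,s_1)L(s_3,s_2)L(s_1,s_3)\\
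  =2k(k^2-1)(s_1-s_2)(s_2-s_3)(s_3-s_1).
\end{multline}
To verify it, note that the left side is an alternating cubic form, and
compare the coefficients of $s_1^2s_2$. If we multiply the relations
\eqref{relation} for the pairs $(1,2)$, $(2,3)$, $(3,1)$ and cancel
$t_1t_2t_3$, we find that the left side of \eqref{cycle} vanishes. So
$s_i=s_j$ for some $i\ne j$. As $L(s,s)=2s\ne0$, the relation \eqref{relation}
then gives $t_i=t_j$, and two of the three quadruples coincide.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Nglob}]
Suppose that $ax^k+by^k=1$ in integers with $0<|a|,|b|\le H$. If $xy=0$, then
$|a|=1$ or $|b|=1$. Otherwise the two terms have opposite signs, and one of
$(|a|,|b|,|x|,|y|)$ and $(|b|,|a|,|y|,|x|)$ belongs to $\cS$. Hence
\[
  N_{k,\glob}(H)\ll H+\#\cS.
\]

Every element of $\cS$ has $n\ge2$ and
\[
  s^k=\frac ba\cdot\frac n{n-1},\qquad n(n-1)=ab(xy)^k.
\]
On $\cS(W)$ we therefore have $|\log s|\le\log(2H)$ and $n\ll HW^{k/2}$.
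Covering this range by rectangles $I\times J$ as in Proposition \ref{gap}, and
using $k\ge3$, we get
\begin{equation}
\label{dyadic}
\begin{split}
  \#\cS(W)&\ll(H^2W)^{1/3}\big(1+HW^{1-k/2}\big)\log H\\
  &\le\big(H^{2/3}W^{1/3}+H^{5/3}W^{-1/6}\big)\log H.
\end{split}
\end{equation}
Finally, \eqref{abc} with $\eps=1/10$, applied to $ax^k-by^k-1=0$, gives
\[
  ab(xy)^3\le n^2\ll(abxy)^{11/5},
\]
so that $xy\ll(ab)^{3/2}\le H^3$ throughout $\cS$. Summing \eqref{dyadic} over
the powers of two with $1\le W\ll H^3$ yields $\#\cS\ll H^{5/3}\log H$, as
required.
\end{proof}

\begin{rem*}
For $k=3$ the exponent $5/3$ is already smaller than the exponent $47/27$ of
\cite{DM}, and it is easily lowered. A pair $(x,y)$ belongs to at most
$1+H/\max\{x,y\}^k$ elements of $\cS$, so the range $xy\le Q$ contributes
$O(H+Q\log Q)$, as observed in \cite{DM}. The full conjecture \eqref{abc}
gives $(xy)^{k-2}\ll H^{2+\eps}$. For $k\ge4$ this recovers the bound
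$O(H^{1+\eps})$ of \cite{DM}. For $k=3$, taking $Q=H^{10/7}$ and using
\eqref{dyadic} for $Q\ll W\ll H^{2+\eps}$, we obtain
$N_{3,\glob}(H)\ll H^{10/7}\log H$.
\end{rem*}

\section{The number of soluble Fermat equations}
\label{sec:fermat}

Together with Lemma \ref{Mloc}, our last estimate gives Theorem \ref{fermat}.

\begin{lemma}
\label{Mglob}
If the $abc$-conjecture holds, then for every $k\ge6$ and $\eps>0$ we have
\[
  M_{k,\glob}(H)\ll H^{2+\eps}.
\]
\end{lemma}

\begin{proof}
Dividing $(a,b,c)$ by a common factor $d$ does not affect solubility, and
$\sum_{d\le H}(H/d)^{2+\eps}\ll H^{2+\eps}$. It is therefore enough to count
primitive vectors $(a,b,c)$. Let $(x,y,z)$ be a primitive solution of
$ax^k+by^k+cz^k=0$, and put $X=\max\{|x|,|y|,|z|\}$. We first show that
\begin{equation}
\label{height}
  X^3\ll H^{2+\eps}.
\end{equation}
By symmetry we may suppose that $X=|x|$. If $yz=0$, then $x^k$ divides $b$ or
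$c$, and \eqref{height} is clear. Otherwise let $g=\gcd(ax^k,by^k,cz^k)$. This
divides $abc\cdot\gcd(x^k,y^k,z^k)=abc$, so every prime factor of $ax^k/g$,
$by^k/g$ or $cz^k/g$ divides the integer $(abc/g)xyz$. Thus \eqref{abc} gives
\[
  |a|X^k\ll g\big(|abc|X^3/g\big)^{1+\eps}\le\big(|abc|X^3\big)^{1+\eps}.
\]
Since $k\ge6$, we deduce that $X^{3-3\eps}\ll H^{2+3\eps}$, which is
\eqref{height} after renaming $\eps$.

Now fix a primitive vector $(x,y,z)$. The corresponding vectors $(a,b,c)$ have
length at most $\sqrt3H$ and lie in the plane orthogonal to the primitive
vector $(x^k,y^k,z^k)$. If two of them are not parallel, their cross product
is a non-zero integer multiple of $(x^k,y^k,z^k)$, so the angle $\theta$
between them satisfies $3H^2\sin\theta\ge X^k$. They therefore lie on
$O(1+H^2/X^k)$ lines through the origin, and each line contains just two
primitive vectors. There are $O(X^2)$ vectors $(x,y,z)$ with a given value of
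$X$, so the number to be estimated is
\[
  \ll\sum_{X\ge1,\ X^3\ll H^{2+\eps}}X^2\Big(1+\frac{H^2}{X^k}\Big)
  \ll H^{2+\eps}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
S.~Akhtari and M.~Bhargava,
\emph{A positive proportion of Thue equations fail the integral Hasse
principle}, Amer. J. Math. \textbf{141} (2019), 283--307.

\bibitem{DMtwins}
R.~Dietmann and O.~Marmon,
\emph{The density of twins of $k$-free numbers},
Bull. Lond. Math. Soc. \textbf{46} (2014), 818--826; arXiv:1307.2481.

\bibitem{DM}
R.~Dietmann and O.~Marmon,
\emph{Random Thue and Fermat equations},
Acta Arith. \textbf{167} (2015), 189--200; arXiv:1411.3194.

\bibitem{Faye}
B.~Faye,
\emph{Thue equations over $\mathbb{Q}$ and imaginary quadratic fields: small
solutions, failures of the integral Hasse principle and the $100\%$ conjecture
on average}, arXiv:2612.07466.

\bibitem{FGT}
M.~Filaseta, S.~Graham and O.~Trifonov,
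\emph{Starting with gaps between $k$-free numbers},
Int. J. Number Theory \textbf{11} (2015), 1411--1435.

\bibitem{HR}
H.~Halberstam and K.~F.~Roth,
\emph{On the gaps between consecutive $k$-free integers},
J. London Math. Soc. \textbf{26} (1951), 268--273.

\bibitem{HB}
D.~R.~Heath-Brown,
\emph{Square-free values of $n^2+1$},
Acta Arith. \textbf{155} (2012), 1--13.

\bibitem{Huxley}
M.~N.~Huxley,
\emph{The rational points close to a curve},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 357--375.

\bibitem{KPSS}
P.~Koymans, R.~Paterson, T.~Santens and A.~Shute,
\emph{Local solubility of generalised Fermat equations}, arXiv:2501.17619.

\bibitem{Reuss}
T.~Reuss,
\emph{Pairs of $k$-free numbers, consecutive square-full numbers},
arXiv:1212.3150.

\bibitem{Roth}
K.~F.~Roth,
\emph{On the gaps between squarefree numbers},
J. London Math. Soc. \textbf{26} (1951), 263--268.

\bibitem{Selmer}
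E.~S.~Selmer,
\emph{The Diophantine equation $ax^3+by^3+cz^3=0$},
Acta Math. \textbf{85} (1951), 203--362.

\bibitem{Vaughan}
R.~C.~Vaughan,
\emph{The Hardy--Littlewood method}, second edition,
Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
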